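\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newcommand\cl[1]{\overline{#1}}
\newcommand\K{{\mathcal K}}
\newcommand\I{{\mathcal I}}
\newcommand\J{{\mathcal J}}
\newcommand\Y{{\mathcal Y}}
\newcommand\Q{{\mathbb Q}}
\newcommand\PP{{\mathbb P}}
\newcommand\LL{{\mathbb L}}
\newcommand\kw{\ensuremath{k_\omega}}
\newcommand\cw{\ensuremath{c_\omega}}
\newcommand\IIA{{\sf IIA}}
\newcommand\SSA{{\sf SSA}}
\newcommand\nwd{{\bf nwd}}
\newcommand\pc{{\bf pc}}
\newcommand\sct{{\bf sc}}
\newcommand\dom{\operatorname{dom}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\title{Separable sequential groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hru\v s\'ak and Shibakov proved that, consistently, every countable
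sequential group is metrizable or \kw. We extend this classification to
all separable sequential groups and show that the extension is
equiconsistent with a weakly compact cardinal. A supercompact cardinal
gives it for $\omega$-narrow groups as well.

We also construct, in ZFC, a separable sequential group that is neither
metrizable nor \cw, and two sequential non-Fr\'echet groups whose product
is not sequential. These settle two problems of Hru\v s\'ak and Shibakov.
\end{abstract}
\maketitle

\section*{Introduction}
The aim of this paper is to remove countability from the classification of
sequential groups in \cite{HS}. We find a form of the classification that
suits separable groups, prove that it is consistent, and determine its
exact consistency strength.

The subject starts with Malykhin's question whether every separable
Fr\'echet group is metrizable. Hru\v s\'ak and Ramos-Garc\'\i a \cite{HRG}
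showed that this is consistent, building on \cite{BH}, and Shibakov
\cite{ShNo} adapted their method to sequential order. Hru\v s\'ak and
Shibakov \cite{HS} condensed the method into the \emph{Invariant Ideal
Axiom} \IIA, and derived from it that every countable sequential group is
metrizable or \kw.

The separable case does not reduce to the countable one. A subgroup of a
sequential group need not be sequential, and under $\diamondsuit$ a
sequential group may fail to be Fr\'echet although its countable
sequential subgroups and its quotients of countable pseudocharacter all
are \cite{ShLarge}. Moreover, under \IIA\ a separable sequential group can
be \cw\ without being metrizable or \kw\ \cite[Example~29]{HS}. This
suggests that separable sequential groups might consistently be metrizable
or \cw, and \cite[Question~3]{HS} asks for a counterexample. We show that
one exists in ZFC, but that two consequences of being \cw\ survive.

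Call a group $G$ \emph{weakly \cw} if for every countable $X\subseteq G$
there are countably compact sets $K_n\subseteq G$, $n\in\omega$, such that
for each countably compact $K\subseteq G$ the trace $K\cap X$ lies in some
$K_n$. Call $G$ \emph{almost \cw} if, in addition, it is a countable union
of countably compact sets. For countable sequential groups both notions
are equivalent to \kw. Each of the next two theorems therefore extends the
classification in \cite{HS}.

\begin{theorem}\label{A}
Assume \IIA, and let $G$ be a sequential group of any size. Either all
countable subgroups of $G$ are metrizable, and so $G$ is Fr\'echet, or $G$
is weakly \cw\ and its closed precompact subsets are countably compact.
\end{theorem}

\begin{theorem}\label{B}
The statement
\[
\text{every separable sequential group is metrizable or almost \cw}\tag{$*$}
\]
is equiconsistent with the existence of a weakly compact cardinal. Relative
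to a supercompact cardinal, it is consistent that $(*)$ holds and that, in
every sequential non-Fr\'echet group, all closed $\omega$-narrow subgroups
are almost \cw.
\end{theorem}

Almost \cw\ groups are $\omega$-narrow, so that hypothesis is necessary.
Neither theorem restricts the pseudocharacter. The last theorem shows that
\cw\ cannot be the conclusion of $(*)$, and that the product theorem
\cite[Corollary~28(2)]{HS} fails for uncountable groups. Whether it could
hold for them is asked in \cite{HS} right after that corollary.

\begin{theorem}\label{C}
In ZFC there are
\begin{enumerate}
\item a separable $\sigma$-compact sequential group that is neither
Fr\'echet nor \cw;
\item two almost \cw\ sequential non-Fr\'echet groups whose product is not
sequential.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{A} keeps the plan of \cite{HS}, which passes from
nowhere dense sets through scattered sets to compact ones. We use
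precompactness in place of compactness, and different arguments for the
passages. Multiplying discrete sets by convergent sequences is a device of
Banakh and Zdomskyy \cite{BZ}. Theorem~\ref{B} needs a second axiom, which
we force by Todor\v cevi\'c's method of side conditions \cite{T89}. Its
lower bound uses the ideals with which he refuted square principles from
the P-ideal dichotomy \cite{T00}.

Precompact sequential groups were studied in \cite{ShPre}. The sequel
\cite{HS2} applies \IIA\ beyond countable sequential groups and answers
questions of Shakhmatov. We have seen only its abstract, and
Theorem~\ref{A} may overlap with it. Theorem~\ref{B}, our main result,
cannot follow from \IIA\ alone, since \IIA\ has no large cardinal strength.

\section{Preliminaries}
Groups are Hausdorff topological groups unless they are called abstract. A
\emph{neighborhood} is a neighborhood of $1$ unless another point is named,
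and a \emph{null sequence} is a countably infinite set converging to $1$.
Results of \cite{HS} are numbered as in its arXiv version. A space is \cw\
(\kw) if it has countably many countably compact (compact) subspaces such
that a set is closed whenever its trace on each of them is relatively
closed.

A set $X\subseteq G$ is \emph{precompact} if for every neighborhood $U$
there is a finite $F$ with $X\subseteq UF\cap FU$. Precompact sets are
closed under finite unions, products, inverses and closures. They include
convergent sequences and countably compact sets. A set $D$ is
\emph{uniformly discrete} if some neighborhood omits $xy^{-1}$ for all
distinct $x,y\in D$. Thus $X$ fails to be precompact exactly when $X$ or
$X^{-1}$ has an infinite uniformly discrete subset. A group is
\emph{$\omega$-narrow} if countably many translates of any neighborhood
cover it. Separable groups are $\omega$-narrow, and $\omega$-narrow groups
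have no uncountable uniformly discrete subsets.

A group with a countable $\pi$-base, or with a dense metrizable subgroup,
is metrizable (see \cite{AT}). Sequential spaces are countably tight, and
separable sequential groups have size at most $\mathfrak c$. We also use
two facts about Fr\'echet groups.
\begin{enumerate}
\item[(F1)] Given null sequences $S_n$ in a Fr\'echet group, some null
sequence meets infinitely many $S_n$ \cite{N81}.
\item[(F2)] Under CH there is a countable nonmetrizable Fr\'echet group
(see \cite{N92}).
\end{enumerate}

Ideals contain all finite sets. An ideal on a group is \emph{invariant} if
it is closed under translations on both sides and under inversion. A set
\emph{hits} a family if it has infinite intersection with each member. A
family is \emph{$\omega$-hitting for} $\Y$ if every countable subfamily of
$\Y$ is hit by one of its members. If $\Y$ is not mentioned, it consists of
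all infinite subsets of the underlying set.

The following notions are from \cite{HS}. Let $H$ be a countable group and
$\I$ an ideal on $H$. The ideal is \emph{tame} if for all $Y\notin\I$,
$f:Y\to\omega$ and $\omega$-hitting ideals $\J$ on $\omega$, some $J\in\J$
has $f^{-1}[J]\notin\I$. It is \emph{weakly closed} if
$\{x:Cx\subseteq^*A\}\in\I$ for all $A\in\I$ and null sequences $C$. This
holds whenever $\I$ is closed under closures. Put
$\I_x=\{A:x\notin\cl A\}$. The group $H$ is \emph{groomed} if it has no
dense subset on which every $\I_x$ is $\omega$-hitting. Nondiscrete
subspaces of sequential spaces are groomed \cite[Lemma~5]{HS}.

\medskip\noindent\IIA: {\it If $\I$ is a tame, weakly closed, invariant
ideal on a countable groomed group $H$, then either
\begin{enumerate}
\item countably many members of $\I$ suffice to meet every infinite
convergent sequence in an infinite set, or
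\item there are $H_k\notin\I$, $k\in\omega$, such that every nonempty open
$U$ has $H_k\setminus U\in\I$ for some $k$.
\end{enumerate}}
\medskip

We need a form of \cite[Lemma~24]{HS}.

\begin{lemma}\label{cover}
Let $S$ be a subset of a sequential space, $f:S\to\omega$ and $x\in\cl S$.
Either $x\in\cl{f^{-1}(n)}$ for some $n$, or there is a countable
$\Y\subseteq[\omega]^\omega$ such that $x\in\cl{f^{-1}[J]}$ whenever $J$
hits $\Y$.
\end{lemma}
\begin{proof}
The conclusion holds at points of $S$, so it suffices to pass it from the
terms of a sequence $x_i\to x$ to the limit. If infinitely many $x_i$
satisfy the second alternative, take the union of their families. Otherwise
$x_i\in\cl{f^{-1}(n_i)}$ for almost all $i$. Either one value $n_i$ occurs
infinitely often, or the set of these values can be the only member of
$\Y$.
\end{proof}

\section{The Sparse Set Axiom}
\subsection{Introducing \SSA}
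Call an invariant ideal $\K$ on an abstract group $G$ \emph{moderate} if
its trace on every countable set is countably generated, and a set belongs
to $\K$ whenever all its countable subsets do. By diagonalization, every
$Z\notin\K$ then has a countably infinite subset that is almost disjoint
from all members of $\K$. Call $X\subseteq G$ \emph{sparse} if each
$K\in\K$ contains $xy^{-1}$ for only finitely many pairs of distinct
$x,y\in X$. The \emph{Sparse Set Axiom} is the following statement.

\medskip\noindent\SSA: {\it If $\K$ is a moderate ideal on an abstract
group $G$, then either $G$ is a countable union of members of $\K$, or $G$
has an uncountable sparse subset.}
\medskip

We write $\SSA(\mathfrak c)$ for its restriction to groups of size at most
$\mathfrak c$. The axiom is used only in the next proposition.

\begin{prop}\label{use}
Assume \SSA. An $\omega$-narrow sequential group $G$ whose precompact
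subsets form a moderate ideal is a countable union of precompact sets. If
$G$ is separable, $\SSA(\mathfrak c)$ suffices.
\end{prop}
\begin{proof}
Let $X$ be sparse. The set $\{xy^{-1}:x,y\in X,\ x\ne y\}$ is almost
disjoint from every convergent sequence, so it is closed. It omits $1$.
Hence $X$ is uniformly discrete, and therefore countable.
\end{proof}

\subsection{Consistency of \SSA\ together with \IIA}
The model of \cite{HS} is a ccc iteration. Our forcing for \SSA\ uses side
conditions, so we iterate with countable support.

For a countably infinite abstract group $H$ and a nonempty
$A\subseteq H\setminus\{1\}$, a set $Y\subseteq H$ is \emph{$A$-large}
\cite{HRG} if $b\in Y$ or $ab^{-1}\in Y$ for all $a\in A$ and $b\in H$.
Such sets are infinite and form a closed subset of $2^H$. A \emph{test
family} is either a family of this kind or the family of all infinite
subsets of a countably infinite set. Test families are reinterpreted in
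generic extensions.

Call a forcing $\Q$ \emph{good} if the following holds for all large
$\theta$. Let $M\prec H(\theta)$ be countable and contain $\Q$ and the
parameters of a test family $\Y$. Let $C$ hit $\Y\cap M$. Then every
$p\in\Q\cap M$ has an $(M,\Q)$-generic extension forcing that $C$ hits
$\Y\cap M[\dot g]$. A good forcing is proper, and a family that is
$\omega$-hitting for $\Y$ remains so after it.

The next lemma is proved like Dow's preservation theorem for
$\omega$-hitting families \cite{Dow}.

\begin{lemma}\label{iter}
Countable support iterations of good forcings are good.
\end{lemma}
\begin{proof}
Fix $M,\Y,C$ as above. Call $q\in\PP_\alpha$ \emph{$C$-generic} if it is
$(M,\PP_\alpha)$-generic and forces that $C$ hits $\Y\cap M[\dot g_\alpha]$.
We prove the following by induction on $\beta\in M$. Suppose that
$\alpha\in M\cap\beta$, that $q\in\PP_\alpha$ is $C$-generic, and that $q$
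forces $\dot p\in\PP_\beta\cap M$ and $\dot p|\alpha\in\dot g_\alpha$. Then
some $C$-generic $q'\in\PP_\beta$ with $q'|\alpha=q$ forces
$\dot p\in\dot g_\beta$. The successor step is the definition of goodness.

For limit $\beta$, take $\alpha=\alpha_0<\alpha_1<\cdots$ cofinal in
$M\cap\beta$. List the dense open sets $D_n\in M$ of $\PP_\beta$, and the
pairs $(\dot Y_n,F_n)\in M$ of a name for a member of $\Y$ and a finite
set. Start with $q_0=q$ and $\dot p_0=\dot p$. Given $q_n$ and $\dot p_n$,
work in $V[g_{\alpha_n}]$ with $q_n\in g_{\alpha_n}$. Inside
$M[g_{\alpha_n}]$ choose a decreasing sequence in $D_n$ below $p_n$, with
restrictions in $g_{\alpha_n}$, that decides each statement $b\in\dot Y_n$
and forces infinitely many $b$ into $\dot Y_n$. These $b$ form a member of
$\Y\cap M[g_{\alpha_n}]$. So some term $p_{n+1}\in M$ of the sequence
forces a point of $C\setminus F_n$ into $\dot Y_n$. The inductive
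hypothesis extends $q_n$ to a $C$-generic $q_{n+1}\in\PP_{\alpha_{n+1}}$
forcing $\dot p_{n+1}|\alpha_{n+1}\in\dot g_{\alpha_{n+1}}$. As in the
proof that properness is preserved, $q'=\bigcup_nq_n$ forces every
$\dot p_n$ into $\dot g_\beta$. Hence it is as required.
\end{proof}

The forcing for \IIA\ is due to \cite{BH,HRG}. We quote its properties from
\cite[Lemmas 10, 12, 15, 16 and Corollary~13]{HS}.

\begin{lemma}\label{laver}
Let $\I$ be a tame, weakly closed, invariant ideal on a countable group $H$
for which both alternatives of \IIA\ fail. Let $\LL$ be the forcing of
Laver trees branching into the dual filter of $\I$, and let $A$ be the
range of the generic branch. Then $\LL$ is $\sigma$-centered, and:
\begin{enumerate}
\item for every name $\dot Y$ for a member of a test family $\Y$ there is a
countable $\Y_0\subseteq\Y$ such that each set hitting $\Y_0$ is forced to
have infinite intersection with $\dot Y$;
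\item in the extension, the trace on $A$ of each ground model ideal $\I_x$
is $\omega$-hitting;
\item in the extension, if $1\notin A$, the ground model null sequences are
$\omega$-hitting for the $A$-large sets.
\end{enumerate}
\end{lemma}

By (1), $\LL$ is good. Translations induce automorphisms of $\LL$, so (3)
also holds with $Ax^{-1}$ in place of $A$, for each $x\notin A$.

\begin{lemma}\label{sparse}
Let $\K$ be a moderate ideal on an abstract group $G$ that is not a
countable union of members of $\K$. Then a good forcing $\Q$ of size less
than $\beth_\omega(|G|)$ adds an uncountable set that is sparse for $\K$.
\end{lemma}
\begin{proof}
Assume that the domain of $G$ is a cardinal, and let $\chi=(2^{|G|})^+$. A
condition is a pair $p=(x_p,K_p)$ such that:
\begin{itemize}
\item $x_p$ is a function on a finite $\in$-chain of countable models
$N\prec H(\chi)$ containing $G$ and $\K$;
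\item $x_p(N)\in G\setminus\bigcup(\K\cap N)$, and $x_p(N)\in N'$ whenever
$N\in N'\in\dom x_p$;
\item $K_p=K_p^{-1}\in\K$.
\end{itemize}
Let $X_p$ be the range of $x_p$. Put $q\le p$ if $x_q\supseteq x_p$,
$K_q\supseteq K_p$, and $xy^{-1}\notin K_p$ for all distinct $x,y\in X_q$
that are not both in $X_p$.

If $p\in N$, we can extend $p$ by a pair $(N,x)$ with any
$x\notin\bigcup(\K\cap N)$, since $K_pX_p\in\K\cap N$. Thus the generic
union of the sets $X_p$ is contained in no countable ground model set. It
is sparse, because each $K\in\K$ is contained in $K_p$ for densely many
$p$. It remains to prove that $\Q$ is good.

\smallskip\noindent{\bf Claim 1.} {\it Let $N\in\dom x_r$ and
$s\in\Q\cap N$, with $x_s\supseteq x_r\cap N$. Suppose that each
$y\in X_s\setminus X_r$ satisfies $y\notin K_rX_r$, and $yz^{-1}\notin K_r$
for all $z\in X_s\setminus\{y\}$. Then $s$ and $r$ are compatible.}

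The condition $t=(x_s\cup x_r,K_s\cup K_r)$ extends $r$ by hypothesis. Let
$x=x_r(N')\notin X_s$, and let $y\in X_t$ come earlier in the chain. Then
$K_sy\in\K\cap N'$, so $xy^{-1}\notin K_s$. Hence $t\le s$.

\smallskip\noindent{\bf Claim 2.} {\it Let $M\prec H(\theta)$ be countable,
where $\theta>2^{|\Q|}$ is regular and $\Q,G,\K\in M$. Suppose that
$N=M\cap H(\chi)\in\dom x_r$ and that $D\in M$ is dense open. Then some
$s\in D\cap N$ with $x_s\supseteq x_r\cap N$ is compatible with $r$.}

We may assume that $r\in D$. Let $N=N_1\in\dots\in N_k$ be the models of
$r$ from $N$ on, and put $x_i=x_r(N_i)$. Let $T_k$ be the set of all
$(y_1,\dots,y_k)$ for which some $s\in D$ has $x_s$ end-extending
$x_r\cap N$ by $k$ pairs with these values. Define
\[
T_{i-1}=\{\sigma\in G^{i-1}:\{y:\sigma^\frown y\in T_i\}\notin\K\}.
\]
All these sets belong to $N$. By downward induction
$(x_1,\dots,x_i)\in T_i$: the set
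$\{y:(x_1,\dots,x_{i-1},y)\in T_i\}$ belongs to $N_i$ and contains $x_i$,
so it is not in $\K$. In particular $\varnothing\in T_0$.

A set in $N\setminus\K$ has an infinite subset, contained in $N$, that is
almost disjoint from all members of $\K$. We can therefore choose
$y_1,\dots,y_k\in N$ successively so that
\[
(y_1,\dots,y_i)\in T_i,\qquad y_i\notin K_r(X_r\cup\{y_1,\dots,y_{i-1}\}).
\]
Take a witness $s\in M$ for $(y_1,\dots,y_k)\in T_k$ and apply Claim~1.

\smallskip
Now let $M,\Y,C,p$ be as in the definition of goodness, and extend $p$ to a
condition $q$ with $M\cap H(\chi)\in\dom x_q$. By Claim~2, $q$ is generic.
Let $r\le q$, let $\dot Y\in M$ be a nice name for a member of $\Y$, and
let $F$ be finite. We find an extension of $r$ that forces a point of
$C\setminus F$ into $\dot Y$.

Fix a large regular $\theta_0$ with $H(\theta_0)\in M$. Densely many
conditions contain a model $N_0=M_0\cap H(\chi)$, where
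$M_0\prec H(\theta_0)$ is countable and contains $\Q,G,\K,\dot Y$ and the
parameters of $\Y$. By Claim~2 we may extend $r$ so that $N_0\in\dom x_r$
for such an $M_0\in M$. The trace of $\K$ on $G\cap M_0$ is countably
generated. Hence there is $L\in\K\cap M$ with
$(K_r\cup K_rX_r)\cap M_0\subseteq L$.

Let $S$ consist of those $s\in\Q\cap N_0$ with $x_s\supseteq x_r\cap N_0$
such that each $y\in X_s\setminus(X_r\cap N_0)$ satisfies $y\notin L$, and
$yz^{-1}\notin L$ for all $z\in X_s\setminus\{y\}$. Then $S\in M$, and
every member of $S$ is compatible with $r$ by Claim~1.

Moreover, $S$ meets every dense open $D\in M_0$. Indeed, extend $r$ to
$r^+$ by adding to $K_r$ the sets $L$ and $Lx_r(N_0)^{-1}$ and their
inverses. Claim~2, applied to $M_0$ and $r^+$, gives $s\in D\cap N_0$ with
$x_s\supseteq x_r\cap N_0$ that is compatible with $r^+$. The definition of
the order shows that $s\in S$.

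It follows that $Y=\{b:\exists s\in S\ s\Vdash b\in\dot Y\}$ belongs to
$\Y\cap M$. It is infinite because $\dot Y$ is forced to be. In the
$A$-large case, for $a\in A$ and any $b$, the conditions forcing
$b\in\dot Y$ or forcing $ab^{-1}\in\dot Y$ form a dense open set in $M_0$.
So there is $b\in(C\cap Y)\setminus F$. A common extension of $r$ and a
witness $s\in S$ forces $b\in\dot Y$.
\end{proof}

\begin{theorem}\label{con}
If there is a weakly compact cardinal, then $\IIA+\SSA(\mathfrak c)$ holds
in a forcing extension. If there is a supercompact cardinal, the same is
true of $\IIA+\SSA$.
\end{theorem}
\begin{proof}
Let $\kappa$ be the cardinal. In the first case put
$\ell(\alpha)=\beth_\omega(\alpha)$. In the second, fix a Laver function
$f$ \cite{La} and put
$\ell(\alpha)=\beth_\omega(\alpha+\operatorname{rank}f(\alpha))$. Let $\PP$
be the countable support iteration of length $\kappa$ whose $\alpha$th
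iterand is the lottery sum \cite{Ha} of all good forcings with domain an
ordinal below $\ell(\alpha)$. Thus the generic filter chooses one of these
forcings and forces with it. The iterands are good. Also $\PP$ is
$\kappa$-cc and may be regarded as a subset of $V_\kappa$, so
$\mathfrak c\le\kappa$ in the extension $V[g]$.

Suppose that $V[g]$ has a counterexample. It is either a triple
$(H,\tau,\I)$ violating \IIA, with $H$ on $\lambda=\omega$ and $\tau$ its
topology, or a pair $(G,\K)$ violating \SSA, with $G$ on a cardinal
$\lambda$. We identify $\K$ with the family of its countable members.
Choose an elementary $j:N\to N'$ with critical point $\kappa$ as follows.

In the supercompact case let $N=V$, and let $j$ be a $\mu$-supercompactness
embedding with $j(f)(\kappa)=\mu$, where
$\mu=\mu^\omega\ge\lambda+\kappa$. In the weakly compact case
$\lambda\le\kappa$, so the counterexample has a name
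$\dot X\subseteq V_\kappa$. Let $N$ be the transitive collapse of an
elementary submodel of a large $H(\theta)$ that has size $\kappa$, is
closed under sequences of length less than $\kappa$, and includes
$V_\kappa\cup\{\kappa,\PP,\dot X\}$. Weak compactness gives $j$ with $N'$
transitive, and $\dot X=j(\dot X)\cap V_\kappa\in N'$.

In both cases $j|\lambda\in N'$, and $\PP$ is the initial part of $j(\PP)$
of length $\kappa$. The models $N[g]$ and $N'[g]$ contain the
counterexample, all reals of $V[g]$, and all its countable subsets of
$\lambda$. It is a counterexample in both models. Indeed, the properties in
\IIA, and moderateness, quantify only over countable objects, while the
failure of the two alternatives of \SSA\ is downward absolute.

Force over $N'[g]$ with the rest of $j(\PP)$. At stage $\kappa$ choose the
forcing of Lemma~\ref{laver} or Lemma~\ref{sparse}, as appropriate. It is
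good and has size below $j(\ell)(\kappa)$. The embedding lifts to
$j:N[g]\to N'[g']$. By Lemma~\ref{iter}, the part of the iteration after
stage $\kappa$ is good.

Consider first $(H,\tau,\I)$. Since $j$ fixes reals, $\tau\subseteq j(\tau)$,
and the null sequences of $N[g]$ are null in $j(\tau)$. Let $A$ be the set
added at stage $\kappa$. By goodness, conclusions (2) and (3) of
Lemma~\ref{laver} persist to $N'[g']$. Suppose that $x$ is outside the
$j(\tau)$-closure of $A$. Then some $j(\tau)$-neighborhood $U$ satisfies
$UU\cap Ax^{-1}=\varnothing$, so $H\setminus U$ is $Ax^{-1}$-large. It
therefore has infinite intersection with a null sequence, which is absurd.
Thus $A$ is dense, and by (2) it shows that $(H,j(\tau))$ is not groomed.
This contradicts elementarity.

Now consider $(G,\K)$, and let $X$ be the sparse set added at stage
$\kappa$. Then $j[X]\in N'[g']$ is uncountable, so by elementarity it is
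not sparse for $j(\K)$. Some $K\in j(\K)$ thus contains $j(xy^{-1})$ for
infinitely many pairs of distinct $x,y\in X$. By properness, infinitely
many of these pairs lie in a countable subgroup $Y$ of $G$ belonging to
$N'[g]$, hence to $N[g]$. In $N[g]$, let an increasing sequence $(K_n)$
generate the trace of $\K$ on $Y$. By elementarity
$K\cap j[Y]\subseteq j[K_n]$ for some $n$. So $K_n$ contains $xy^{-1}$ for
infinitely many pairs from $X$, contradicting sparseness.
\end{proof}

\section{Sequential groups under \IIA\ and \SSA}
In this section $G$ is a sequential group and $H$ is a countable
nonmetrizable subgroup. In particular $H$ is groomed. Closures of subsets
of $H$ are taken in $H$ unless stated otherwise, but \emph{closed discrete}
always means closed and discrete in $G$. A set is closed discrete exactly
when it contains no infinite sequence that converges in $G$.

For a closed $X\subseteq H$, let $X'$ be the set of points of $X$ that have
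no precompact neighborhood in $X$. Iterating, with intersections at limits,
gives closed sets $X^{(\alpha)}$. Their final value is the \emph{kernel} of
$X$. These operations are monotone and commute with finite unions,
translations and inversion. Let $\pc$, $\nwd$ and $\sct$ be the ideals of
subsets of $H$ that are, respectively, precompact, nowhere dense, and have
closure with empty kernel. They are invariant and closed under closures.

\begin{lemma}\label{tame}
The ideals $\pc$, $\nwd$ and $\sct$ are tame.
\end{lemma}
\begin{proof}
Let $\I$ be one of them, let $Y\notin\I$ and $f:Y\to\omega$, and let $\J$
be an $\omega$-hitting ideal. We may assume that all fibers of $f$ are in
$\I$. If $\I=\pc$, take an infinite $Y_0\subseteq Y$ with no infinite
precompact subset. Then $f[Y_0]$ is infinite, and any $J\in\J$ that hits it
works.

Otherwise let $Z$ be the interior of $\cl Y$ if $\I=\nwd$, and the kernel
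of $\cl Y$ if $\I=\sct$. Then $Z\notin\I$, $Z$ has no isolated points, and
$Z\subseteq\cl{Y\setminus I}$ for all $I\in\I$. Fix $z\in Z$. The closure
of $Z$ in $G$ is sequential, so it contains points $z_i\ne z$ converging to
$z$. Choose open sets $O_i\ni z_i$ of $G$ whose closures omit $z$, and put
\[
S=\bigcup_i\{y\in Y\cap O_i:f(y)\ge i\}.
\]
Each $z_i$, and hence $z$, is in the closure of $S$ in $G$. But $z$ is not
in the closure of any $S\cap f^{-1}(n)$. Lemma~\ref{cover} gives a
countable $\Y_z$ such that $z\in\cl{f^{-1}[J]}$ whenever $J$ hits $\Y_z$.
If $J\in\J$ hits $\bigcup_{z\in Z}\Y_z$, then $Z\subseteq\cl{f^{-1}[J]}$,
so $f^{-1}[J]\notin\I$.
\end{proof}

Say that a family \emph{captures} if it has countably many members such
that every null sequence in $H$ has infinite intersection with one of them.
Call an increasing cover $(N_n)$ of $H$ \emph{absorbing} if $1\in N_0$ and
every null sequence in $H$, as well as every translate $N_nh$ with
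$h\in H$, lies in some $N_m$. If a family captures, then finite unions of
right translates of its members and of $\{1\}$ give an absorbing cover.
Indeed, a null sequence lying in no $N_m$ would have an infinite subset
almost disjoint from all of them.

\begin{lemma}\label{absorb}
Let $(N_n)$ be absorbing.
\begin{enumerate}
\item Every precompact subset of $H$ lies in some $N_n$.
\item If $A_k\subseteq H\setminus N_k$ are closed discrete, then
$1\notin\cl{\bigcup_kA_k}$.
\item Suppose that for no $k$ do the right translates of $N_k$ capture.
Then for any closed discrete sets $D_k\subseteq H$, some neighborhood has
finite intersection with every $D_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
First, a set $A\subseteq H$ that meets each $N_n$ in a finite set is closed
discrete. Otherwise let distinct $a_i\in A$ converge in $G$. Passing to a
subsequence, we may assume that $a_{i+1}\notin N_ia_i$. Then
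$a_{i+1}a_i^{-1}$ tends to $1$ in $H$, and its terms lie in no single
$N_n$, a contradiction.

(1) If a precompact $P$ lies in no $N_n$, choose
$p_m\in P\setminus\bigcup_{n<m}N_mp_n$. The set $\{p_mp_n^{-1}:n<m\}$ omits
$1$ and meets each $N_k$ in a finite set, so it is closed. By
precompactness it has $1$ in its closure, a contradiction.

(2) By (1), a sequence in $\bigcup_kA_k$ that converges in $G$ lies in some
$N_n$, hence in $\bigcup_{k<n}A_k$. So the union is closed, and it omits
$1$.

(3) We may assume that each $D_k$ is infinite. Fix $k$, list $D_k$ without
repetitions as $(d_i)$, and take a null sequence $S$ almost disjoint from
all right translates of $N_k$. Choose distinct
$s_i\in S\setminus N_kd_i^{-1}$ and put $A_k=\{s_id_i:i\in\omega\}$. This
set misses $N_k$, and it is closed discrete because $s_i\to1$. If
$U\cap D_k$ is infinite, then $UU$ meets $A_k$. Now apply (2).
\end{proof}

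\begin{lemma}\label{nwd}
Assume \IIA. Then $\nwd$ captures, and there is no precompact
$K\subseteq H$ whose right translates capture.
\end{lemma}
\begin{proof}
If the second alternative of \IIA\ held for $\nwd$, the interiors of the
sets $\cl{H_k}$ would form a countable $\pi$-base of $H$. So $\nwd$
captures. By Lemma~\ref{absorb}(1), precompact sets are nowhere dense in
$H$.

Suppose that the right translates of a precompact $K$ capture. We may
assume that $1\in K=K^{-1}$. By Lemma~\ref{absorb}(1), finitely many of
these translates cover any given precompact subset of $H$. Take a maximal
$Z\subseteq H$ for which the sets $Kz$, $z\in Z$, are disjoint. Then
$H=KKZ$. Each $Kh$ contains at most one point of $Z$, so precompact subsets
of $Z$ are finite.

Let $L$ be the closure of $KK$ in $G$. It follows that $LZ_1$ is
sequentially closed in $G$ for every $Z_1\subseteq Z$. The set
$Z_0=Z\cap L^{-1}$ is finite, and $H\setminus L(Z\setminus Z_0)$ is a
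neighborhood in $H$ contained in the precompact set $LZ_0$. This is a
contradiction.
\end{proof}

\begin{lemma}\label{sc}
Assume \IIA. Then $\sct$ captures.
\end{lemma}
\begin{proof}
Otherwise \IIA\ gives sets $H_k\notin\sct$ as in its second alternative. If
$H_k\setminus U\in\sct$, then the kernel of $\cl{H_k}$ lies in $\cl U$.
Translate each kernel so that it contains $1$, and add its inverse. We
obtain symmetric sets $Z_k$ such that every neighborhood contains some
$Z_k$, and no neighborhood meets any $Z_k$ in a precompact set.

Let $(N_n)$ be an absorbing cover by closed nowhere dense sets, and list
the dense set $H\setminus N_n$ as $\{t^n_i:i\in\omega\}$. We use two
observations. If $E$ is uniformly discrete, there is a neighborhood $V$
such that each right translate of $V$ contains at most one point of $E$.
Thus, for finite $F$ and $P$, we have $eF\cap VP=\varnothing$ for all but
finitely many $e\in E$. Also, if finite sets $B_j$ satisfy
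$B_j\cap VB_i=\varnothing$ for $i<j$, then their union is closed discrete.

\smallskip\noindent{\bf Case 1.} {\it For every $k$ and every decreasing
sequence $(W_i)$ of symmetric neighborhoods, there are $e_i\in Z_k\cap W_i$
forming a set that is not precompact.}

Fix $k$, and choose the $W_i$ so that $W_it^k_i\cap N_k=\varnothing$.
Taking inverses if necessary and passing to a subsequence, we may assume
that the $e_i$ are distinct and form a uniformly discrete set. By the
observations, we can choose $\varphi(i)\ge i$ recursively so that
$A_k=\{e_{\varphi(i)}t^k_i:i\in\omega\}$ is closed discrete. It misses
$N_k$. If $Z_k$ lies in a neighborhood $U$, then $UU$ meets $A_k$, since
some $t^k_i$ is in $U$. This contradicts Lemma~\ref{absorb}(2).

\smallskip\noindent{\bf Case 2.} {\it For some $Z=Z_k$ and some such
sequence $(W_n)$, every selection $e_n\in Z\cap W_n$ is precompact.}

Each $Z\cap W_n$ is symmetric and not precompact, so it contains an
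infinite uniformly discrete set. By the observations, we can choose
distinct points $e^n_j$ from this set, recursively in $j$, so that
\[
A_n=\{e^n_j(e^n_i)^{-1}t^n_l:l\le i<j\}
\]
is closed discrete and omits $1$. Put $A=\bigcup_nA_n$.

If an infinite sequence in $A$ converges in $G$, it has a subsequence
$a_m=e'_me_m^{-1}t_m\in A_{n_m}$ with $n_m$ strictly increasing. Here
$e_m,e'_m\in Z\cap W_m$ and $t_m\notin N_m$. The sets $\{e_m\}$, $\{e'_m\}$
and $\{a_m\}$ are precompact, hence so is $\{t_m\}$. This contradicts
Lemma~\ref{absorb}(1). Therefore $A$ is closed.

On the other hand, let $U$ be a neighborhood. For some $n$, finitely many
right translates of $U$ cover $Z\cap W_n$. Otherwise we could choose a
uniformly discrete selection. Pick $l$ with $t^n_l\in U$, and then $j>i\ge l$
with $e^n_i$ and $e^n_j$ in the same translate. This shows that $UU^{-1}U$
meets $A$. So $1\in\cl A\setminus A$, a contradiction.
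\end{proof}

\begin{lemma}\label{pc}
Assume \IIA. Then $\pc$ captures.
\end{lemma}
\begin{proof}
Suppose not, and take sets $H_k$ as in the second alternative of \IIA. Let
$D_k$ be an infinite uniformly discrete subset of $H_k$ or of $H_k^{-1}$.
Then every neighborhood almost contains some $D_k$.

Let $\J_\beta$ be the ideal of those $X\subseteq H$ for which
$(\cl X)^{(\beta)}$ is precompact. These invariant ideals increase with
$\beta$, their union is $\sct$, and $\J_0=\pc$. By Lemma~\ref{sc} there is
a least $\alpha$ such that $\bigcup_{\beta<\alpha}\J_\beta$ captures, and
$\alpha>1$. Take an absorbing cover $(N_n)$ by closed members of this
union.

If $\alpha$ is a limit, then by minimality the right translates of a single
$N_k$ never capture. The sets $D_k$ now contradict Lemma~\ref{absorb}(3).

So $\alpha=\beta+1$ with $\beta\ge1$, and each $N_n^{(\beta)}$ is
precompact. As $\pc$ does not capture, there is a null sequence $S$ almost
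disjoint from all these sets. For each $n$ choose
$h_n\in S\setminus N_n^{(\beta)}$. There is $\gamma<\beta$ with
$h_n\notin N_n^{(\gamma+1)}$. Hence $h_n$ has a closed neighborhood $O_n$
with $N_n\cap O_n\in\J_\gamma$.

For any null sequence $C$ the set $CS$ is precompact, so it lies in some
$N_n$. Then $C\subseteq^*(N_n\cap O_n)h_n^{-1}$. Thus
$\bigcup_{\gamma<\beta}\J_\gamma$ captures, contrary to the choice of
$\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
If all countable subgroups are metrizable, then $G$ is Fr\'echet by
countable tightness. Otherwise every countable $X\subseteq G$ lies in a
countable nonmetrizable subgroup $H$. By Lemma~\ref{pc}, $H$ has an
absorbing cover $(N_n)$ by precompact sets. By Lemma~\ref{absorb}(1), these
generate the ideal of precompact subsets of $H$.

Suppose that $X=\{d_m:m\in\omega\}$ is infinite, precompact and closed
discrete. The sets $D_k=\{d_md_k^{-1}:m>k\}$ are closed discrete. By
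precompactness, every neighborhood meets one of them in an infinite set.
This contradicts Lemmas~\ref{absorb}(3) and~\ref{nwd}. Hence closed
precompact subsets of $G$ are countably compact. For an arbitrary countable
$X$, the closures of the $N_n$ in $G$ now witness that $G$ is weakly \cw.
\end{proof}

\begin{proof}[Proof of the consistency assertions in Theorem~\ref{B}]
Work in a model given by Theorem~\ref{con}. Let $G$ be a sequential group
that is either separable and nonmetrizable, or not Fr\'echet. Then $G$ has
a countable nonmetrizable subgroup. By Theorem~\ref{A}, it is weakly \cw\
and its closed precompact sets are countably compact. Both properties pass
to closed subgroups, and together they make the ideal of precompact sets
moderate. Apply Proposition~\ref{use} to $G$ if it is separable. Under the
full \SSA, apply it to each closed $\omega$-narrow subgroup. The closures
of the resulting precompact sets are countably compact.
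\end{proof}

\section{Examples, concluding remarks, and open questions}
Our examples come from one construction, modeled on the retractions of
$\Sigma$-products. Regard $\mathcal P(T)=2^T$ as a Boolean group with the
topology of pointwise convergence. Fix a family of sequentially compact
\emph{basic sets} in $2^T$, each containing $0$. Let $B$ be the group they
generate, and let $\K$ be the family of their finite sums. Declare
$F\subseteq B$ to be $\tau$-closed if, for every $K\in\K$, it contains the
pointwise limits of all pointwise convergent sequences in $F\cap K$.

A \emph{reduction} is a pair $(\pi,r)$, where $\pi$ restricts members of
$B$ to a fixed countable subset of $T$ and $r$ is an endomorphism of $B$,
such that:
\begin{itemize}
\item $\pi r=\pi$, and $\pi$ is injective on $r(B)$;
\item each $r(K)$, $K\in\K$, lies in a member of $\K$;
\item $\{\pi(K):K\in\K\}$ has a countable cofinal subfamily.
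\end{itemize}
The sets $\pi(K)$ are compact and metrizable. Since \kw\ spaces are
finitely productive, they determine a \kw\ group topology on $\pi(B)$.

\begin{lemma}\label{build}
Let $\mathcal R$ be a family of reductions. Suppose that for every
$\tau$-closed $F$ and every countable $X\subseteq B$, some
$(\pi,r)\in\mathcal R$ has $r(F)\subseteq F$ and $r|X=\mathrm{id}$. Then
$(B,\tau)$ is a sequential weakly \cw\ group. The sets $\pi^{-1}(V)$, with
$(\pi,r)\in\mathcal R$ and $V$ a neighborhood of $0$ in $\pi(B)$, form a
base at $0$. Every countable subset of a countably compact set lies in a
member of $\K$.
\end{lemma}
\begin{proof}
A pointwise convergent sequence in a member of $\K$ is $\tau$-convergent.
So $\tau$ is sequential and the members of $\K$ are sequentially compact in
$\tau$. Also $\tau$ is translation invariant and refines the pointwise
topology, and each $\pi$ is continuous.

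Let $F$ be closed with $0\notin F$, and choose a reduction with
$r(F)\subseteq F$. Note that $\pi(a)=\pi(b)$ implies $r(a)=r(b)$. Hence
$0\notin\pi(F)$. Similarly, if $K,K'\in\K$ and $r(K)\subseteq K'$, then
\[
\pi(F)\cap\pi(K)=\pi(F\cap K')\cap\pi(K),
\]
and this set is compact. So $\pi(F)$ is closed. This proves the assertion
about the base. Thus $\tau$ is the initial topology of a family of
homomorphisms to topological groups, and so is a group topology.

Finally, let $r$ fix a countable set $X$ pointwise, and let $\pi(K_n)$ be
cofinal among the sets $\pi(K)$. If $L$ is countably compact, then
$\pi(L)\subseteq\pi(K_n)$ for some $n$, and so $L\cap X\subseteq r(K_n)$.
The remaining assertions follow.
\end{proof}

\begin{prop}\label{ideal}
Let $\omega_1\le|\Gamma|\le\mathfrak c$, and let $\J$ be an ideal on
$\Gamma$, possibly improper, such that
\begin{enumerate}
\item[(a)] the trace of $\J$ on every countable set is countably generated;
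\item[(b)] every uncountable family of pairwise disjoint finite subsets of
$\Gamma$ has an infinite subfamily whose union is in $\J$.
\end{enumerate}
Then there is a separable sequential group $B$ that is neither Fr\'echet
nor \cw\ and has the following properties. If $\Gamma\in\J$, then $B$ is
$\sigma$-compact. If $B$ is a countable union of countably compact sets,
then $\Gamma$ is a countable union of sets all of whose countable subsets
are in $\J$.
\end{prop}
\begin{proof}
Fix an almost disjoint family $\{A_\gamma:\gamma\in\Gamma\}$ of infinite
subsets of $\omega$. Let $T$ be the disjoint union of $\Gamma$,
$\Gamma\times\omega$ and $\omega\times\omega$. Define linearly independent
elements of $2^T$ by
\[
w_\gamma=\{\gamma\},\qquad v_{\gamma,n}=\{\gamma,(\gamma,n)\},\qquad
u_{n,k}=\{(n,k)\}\cup\bigcup\{v_{\gamma,n}:k\in A_\gamma\}.
\]
The basic sets are
\begin{align*}
C_n&=\{0\}\cup\{u_{n,k}:k\in\omega\}\cup\{v_{\gamma,n}:\gamma\in\Gamma\}
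 &&(n\in\omega),\\
R_\gamma&=\{0,w_\gamma\}\cup\{v_{\gamma,n}:n\in\omega\}&&(\gamma\in\Gamma),\\
W_E&=\{0\}\cup\{w_\gamma:\gamma\in E\}&&(E\in\J).
\end{align*}
They are sequentially compact. Indeed, $u_{n,k}\to v_{\gamma,n}$ as $k$
runs through $A_\gamma$, and $u_{n,k}\to0$ as $k$ runs through a set almost
disjoint from all $A_\gamma$. Also $v_{\gamma,n}\to w_\gamma$ as
$n\to\infty$, while $v_{\gamma,n}\to0$ and $w_\gamma\to0$ along distinct
indices $\gamma$.

For countable $Y\subseteq\Gamma$, let $\pi_Y$ restrict to
$Y\cup(Y\times\omega)\cup(\omega\times\omega)$. Let $r_Y$ send
$v_{\gamma,n}$ and $w_\gamma$ to $0$ for $\gamma\notin Y$, and fix the
other generators. By (a), $(\pi_Y,r_Y)$ is a reduction.

Let $F$ be $\tau$-closed and $b\notin F$. Consider all finite sums $c$ of
generators $v_{\gamma,n}$ and $w_\gamma$ with $b+c\in F$. The
\emph{support} of $c$ is the nonempty finite set of indices $\gamma$
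occurring in it. Suppose that uncountably many such $c$ have pairwise
disjoint supports. We may assume a common bound on their lengths and on
their indices $n$. By (b), infinitely many of them lie in one member of
$\K$. They converge to $0$, so $b\in F$, a contradiction. Hence some
countable $Y_b\subseteq\Gamma$ meets all these supports.

Given a countable $X\subseteq B$, close off to find a countable $Y$ such
that $X\subseteq r_Y(B)$ and $Y_b\subseteq Y$ for all
$b\in r_Y(B)\setminus F$. For $a\in F$, the support of $a+r_Y(a)$ misses
$Y$, so $r_Y(a)\in F$. Thus Lemma~\ref{build} applies. The $u_{n,k}$
generate a dense subgroup, so $B$ is separable.

For each $K\in\K$ there are $m\in\omega$, a finite
$\Gamma_0\subseteq\Gamma$ and $E\in\J$ with the following property. The
generator $v_{\gamma,n}$ occurs in an element of $K$ only if $n<m$ or
$\gamma\in\Gamma_0$, and $w_\gamma$ occurs only if $\gamma\in E$. By the
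last assertion of Lemma~\ref{build}, this has three consequences.

First, for distinct $\gamma_i$, no null sequence meets infinitely many of
the null sequences $\{v_{\gamma_i,n}+w_{\gamma_i}:n\ge i\}$. By (F1), $B$
is not Fr\'echet.

Second, a countably compact set has infinite intersection with only
finitely many of the sets $\{v_{\gamma,n}:n\in\omega\}$. None of these
uncountably many sets is closed. So countably many countably compact sets
cannot determine the topology, and $B$ is not \cw.

Third, if $L$ is countably compact, then all countable subsets of
$\{\gamma:w_\gamma\in L\}$ are in $\J$. This proves the last assertion of
the proposition.

Finally, a closed subset of $C_n$ that omits $0$ contains only finitely
many $v_{\gamma,n}$. It is covered by these points, the corresponding
sequences $\{u_{n,k}:k\in A_\gamma\}$, and a finite set. So $C_n$ is
compact. If $\Gamma\in\J$, then $W_\Gamma$ is compact too, and finite sums
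of these countably many sets cover $B$.
\end{proof}

Taking $\Gamma=\omega_1$ and $\J=\mathcal P(\omega_1)$ proves
Theorem~\ref{C}(1). A different ideal completes the proof of
Theorem~\ref{B}.

\begin{theorem}
If $(*)$ holds, then $\omega_2$ is weakly compact in $L$.
\end{theorem}
\begin{proof}
A countable Fr\'echet group that is weakly \cw\ has an increasing cofinal
sequence of compact sets $K_n\ni1$. One of them is a neighborhood, since
otherwise (F1), applied to null sequences outside the $K_n$, would give a
null sequence lying in no $K_n$. So the group is locally compact and
countable, hence discrete. By (F2), $(*)$ therefore implies
$\mathfrak c\ge\omega_2$.

If $\omega_2$ is not weakly compact in $L$, then $\square(\omega_2)$ holds
\cite{T87}. Walks along a $\square(\omega_2)$-sequence give a function
$\rho_2:[\omega_2]^2\to\omega$ with two properties (see \cite{T00} and
\cite[Chapters 6 and 7]{T07}):
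\begin{enumerate}
\item[(i)] $\sup_{\xi<\alpha}|\rho_2(\xi,\alpha)-\rho_2(\xi,\beta)|<\infty$
for $\alpha<\beta<\omega_2$;
\item[(ii)] $\rho_2$ is unbounded on $[Z]^2$ for every unbounded
$Z\subseteq\omega_2$.
\end{enumerate}
Let $\J$ consist of the sets $E$ such that, for some $\alpha<\omega_2$, we
have $E\subseteq\alpha$ and $\rho_2(\cdot,\alpha)$ is bounded on $E$. By
(i), any $\alpha$ with $E\subseteq\alpha$ may be used. The trace of $\J$ on
each $\alpha<\omega_2$ is thus generated by countably many sets that cover
$\alpha$. This gives (a) and (b) of Proposition~\ref{ideal}.

By $(*)$, the resulting group is a countable union of countably compact
sets. So there is an unbounded $Z$ all of whose countable subsets are in
$\J$. For each $\beta\in Z$ the function $\rho_2(\cdot,\beta)$ is then
bounded on $Z\cap\beta$. The same bound works for an unbounded set of
$\beta\in Z$, contradicting (ii).
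\end{proof}

The next example proves Theorem~\ref{C}(2).

\begin{example}
For each stationary $S\subseteq\omega_1\setminus\{0\}$ there is an almost
\cw\ sequential non-Fr\'echet group $B_S$, such that $B_S\times B_{S'}$ is
not sequential when $S\cap S'=\varnothing$.
\end{example}
\begin{proof}
Let $T=\omega_1\times\omega$ and $e_{\alpha,n}=\alpha\times\{n\}$. Then
$e_{0,n}=0$, and the other $e_{\alpha,n}$ are independent. The basic sets
are the columns $\{e_{\alpha,n}:\alpha<\omega_1\}$, for $n\in\omega$, and
the rows $\{0\}\cup\{e_{\alpha,n}:n\in\omega\}$, for $\alpha\in S$. For
$\delta\in S$ let $\pi_\delta$ restrict to $\delta\times\omega$. It sends
$e_{\alpha,n}$ to $e_{\min(\alpha,\delta),n}$, so $(\pi_\delta,\pi_\delta)$
is a reduction.

Given a closed $F$ and a countable $X$, take a countable
$M\prec H(\theta)$ containing both, with $\delta=M\cap\omega_1\in S$. Then
$\pi_\delta$ fixes $X$ pointwise. Write $a\in F$ as
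$b+\sum_{i<m}e_{\alpha_i,n_i}$, with $b\in M$ and all $\alpha_i\ge\delta$.
For each $\zeta<\delta$, elementarity gives ordinals
$\alpha'_i\in(\zeta,\delta)$ with $b+\sum_{i<m}e_{\alpha'_i,n_i}\in F$. As
$\zeta$ increases to $\delta$, these elements converge to $\pi_\delta(a)$
within one member of $\K$. So $\pi_\delta(F)\subseteq F$, and
Lemma~\ref{build} applies. Finite sums of columns cover the resulting group
$B_S$, so it is almost \cw.

Suppose that $e_{\alpha_i,n_i}$ converges in $B_S$, with $\alpha_i>0$ and
$n_i\to\infty$. The sequence lies in a member of $\K$, so almost all
$\alpha_i$ belong to a finite subset of $S$. Applying (F1) to tails of
distinct rows, we see that $B_S$ is not Fr\'echet. We also see that along a
convergent sequence in
\[
\Delta=\{(e_{\alpha,n},e_{\alpha,n}):0<\alpha<\omega_1,\ n\in\omega\}
\subseteq B_S\times B_{S'}
\]
the index $n$ is bounded. Hence $\Delta$ is sequentially closed.

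Every neighborhood of $(0,0)$ contains a set
$\pi_\delta^{-1}(V)\times\pi_{\delta'}^{-1}(V')$ with $\delta\in S$ and
$\delta'\in S'$. For $\alpha>\delta,\delta'$ we have
$\pi_\delta(e_{\alpha,n})=e_{\delta,n}\to0$, and likewise for $\delta'$. So
this set meets $\Delta$, and $(0,0)\in\cl\Delta\setminus\Delta$.
\end{proof}

Countable compactness cannot be replaced by compactness in $(*)$. If every
separable Fr\'echet group is metrizable, the separable sequential group of
\cite[Example~29]{HS} exists. It contains a closed copy of $\omega_1$, so
it is neither metrizable nor $\sigma$-compact.

For groups that are not $\omega$-narrow, Theorem~\ref{B} describes only the
closed $\omega$-narrow subgroups. We have not been able to show that one of
them is open.

\begin{question}
Is it consistent that every sequential group is Fr\'echet or has an open
almost \cw\ subgroup?
\end{question}

Theorem~\ref{C}(2) uses two different groups, so it leaves open the case of
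squares, raised in \cite[Question~1]{HS}.

\begin{question}
Is there, in ZFC, an almost \cw\ sequential group whose square is not
sequential?
\end{question}

\end{document}
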